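\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Sm}{\mathsf S}
\newcommand{\db}{\overline\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Extension of Holomorphic Sections from Singular Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Positive line bundles, Extension of holomorphic sections, Singular varieties, Bergman kernel. \emph{MSC (2020):} 32L10, 32D15, 32A25}

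\begin{abstract}
Let $L$ be a positive line bundle over a compact complex manifold $X$, and let $C_k$ be the best constant in the sup norm extension problem for sections of $L^k$ over a subvariety $Y$. It is known that $C_k$ is bounded when $Y$ is smooth and subexponential in general. We prove that $C_k$ always has the exact order $k^\tau$ for a rational number $\tau$, and that $\tau=0$ precisely when all scaling limits of $Y$ are reduced. The proof rests on an extension theorem with constants independent of $k$, valid for arbitrary, possibly non-reduced, subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ and let $L$ be a holomorphic line bundle over $X$ with a smooth hermitian metric of positive curvature. Let $Y$ be a nonempty closed analytic subspace of $X$, with ideal sheaf $\J$. When $k$ is large, every holomorphic section $s$ of $L^k$ over $Y$ is the restriction of a holomorphic section $u$ over $X$. If $Y$ is reduced, we write $C_k$ for the least constant such that $u$ can always be chosen with
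\[
\sup_X|u|\le C_k\sup_Y|s| .
\]

The growth of $C_k$ came up in Zhang's work on arithmetic ampleness \cite{zh}. Refining his estimate, Bost \cite{bo} showed that
\begin{equation}\label{subexp}
C_k\le C_\epsilon e^{\epsilon k}\qquad\text{for every }\epsilon>0,
\end{equation}
and Randriambololona \cite{ra} obtained subexponential bounds for non-reduced subspaces. When $Y$ is a submanifold, the Ohsawa--Takegoshi theorem \cite{ot} gives much more. Finski has determined the asymptotics of the optimal extension in that case, also for jets \cite{f1,f2}, and in particular $C_k$ is then bounded. In the presence of singularities the Ohsawa--Takegoshi estimate with the induced volume form fails \cite{dm}. There are versions with singular residual measures, for subspaces defined by multiplier ideals \cite{d2}, and versions for certain singular hypersurfaces in $\C^n$ \cite{pv}. But for a general singular $Y$ the best bound on $C_k$ that we know of in the literature is \eqref{subexp}.

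Here we determine the order of $C_k$ for every subvariety. Suppose that we zoom in at points $x_\nu$ of $X$, at scales $t_\nu\to0$. Along a subsequence the rescaled ideal sheaves converge to the ideal sheaf of an algebraic subscheme $Y_0$ of $\C^n$ (section \ref{sec:limits}). We call $Y_0$ a \emph{scaling limit} of $Y$. The tangent cones are the scaling limits for which $x_\nu$ is constant.

\begin{thm}\label{thm:main}
Suppose that $Y$ is reduced. Then there is a rational number $\tau\ge0$, depending only on the pair $(X,Y)$, and a constant $C$, such that
\[
C^{-1}k^\tau\le C_k\le Ck^\tau
\]
for all large $k$. The exponent $\tau$ vanishes if and only if every scaling limit of $Y$ is reduced.
\end{thm}

For instance, $\tau=0$ for normal crossings, whereas $\tau=(\ell-2)/4$ for the curve singularity $w^2=z^\ell$.

Theorem \ref{thm:main} will be deduced from an extension theorem in which nothing is lost as $k$ grows. Let $d_k$ and $dV_k$ be the distance and the volume form of the K\"ahler metric $k\omega$, where $\omega$ is the curvature form of $L$. Let $B_k(x,\rho)$ be the $d_k$-ball of radius $\rho$. For a section $s$ over $Y$, no longer assumed reduced, put
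\[
[s]_k(x)=\inf\Big\{\sup_{B_k(x,1)}|f| \;:\; f \text{ is a holomorphic extension of } s \text{ to } B_k(x,1)\Big\}.
\]
This lower semicontinuous function measures the cost of extending $s$ to a single ball, whose radius for $\omega$ is $k^{-1/2}$. Fix an embedding $X\subset\PP^N$.

\begin{thm}\label{thm:ext}
Let $E$ be a hermitian holomorphic line bundle over $X$ and let $D$ be an integer. There are positive constants $C,\epsilon,k_0$ with the following property. If $k\ge k_0$ and $Y\subset X$ is any subspace defined in $\PP^N$ by equations of degree at most $D$, then every $s\in H^0(Y,L^k\otimes E)$ has an extension $u$ to $X$, depending linearly on $s$, such that
\begin{equation}\label{pointwise}
|u(y)|\le C\int_X e^{-\epsilon d_k(x,y)}\,[s]_k(x)\,dV_k(x).
\end{equation}
In particular, $\|u\|_{L^p}\le C\|[s]_k\|_{L^p}$ for $1\le p\le\infty$.
\end{thm}

By the submean inequality, every extension $u$ satisfies $\|[s]_k\|_{L^p}\le C\|u\|_{L^p}$. Thus the theorem computes the quotient norms on $H^0(Y,L^k\otimes E)$, up to constants that are independent of $k$ and uniform in algebraic families of subspaces. As a further application, we find the scaling limits of the Bergman function of the sections vanishing on $Y$ (theorem \ref{thm:bergman}).

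The proof of theorem \ref{thm:ext} uses cohomology with bounds, in the tradition of Ehrenpreis and Palamodov (see \cite[\S7.6]{h}). That method works with one set of generators of the ideal and loses a polynomial factor. We avoid the loss by choosing new generators at every point and for every $k$. In theorems \ref{thm:main} and \ref{thm:bergman} we pass from a sequence of extremal sections to an entire function on a model, by the scaling argument of Berman \cite{b1,b2}.

\begin{rem}
The proof describes $\tau$ as the growth exponent of a semialgebraic function of one variable. We do not obtain a closed formula for it in terms of a resolution of $Y$.
\end{rem}

\begin{notation}
We write $a\asymp b$ if $a/b$ stays between two positive constants. The letters $C,c,\epsilon$ denote positive constants that are independent of $k$ and of the points involved, and they may change from line to line. The ball of radius $\rho$ about the origin of $\C^N$ is $\B_\rho$.
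\end{notation}

The first part of the paper contains the proof of theorem \ref{thm:ext}. In the second part we prove theorem \ref{thm:main}, treat the Bergman function, and compute examples.

\part{The uniform extension theorem}

\section{Setup and an outline of the proof}

We normalize $\omega$ as $\frac i2\partial\db\phi$, where $|e|^2=e^{-\phi}$ for a local holomorphic frame $e$ of $L$. At each $x\in X$ we choose $e$ so that $\phi$ is the squared distance to $x$ up to terms of third order, uniformly in $x$. Then $|e^k|\asymp1$ on $B_k(x,\rho)$ for fixed $\rho$ and large $k$. Hence the submean inequality and the Cauchy estimates hold on these balls with constants independent of $k$. All $L^2$ norms refer to the metric $k\omega$. Note that $B_k(x,\rho)$ has volume at most $C\rho^{2n}$ for all $\rho$.

Let $\Sm=\bigoplus\Sm_m=\C[Z_0,\dots,Z_N]$, let $I_X\subset\Sm$ be the ideal of $X$, and let $A$ be $\OO(1)$ with the Fubini--Study metric. For $P\in\Sm_m$ and $y\in\PP^N$, the symbol $|P(y)|$ denotes the norm in $A^m$.

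We use Cartan's theorem B and the standard comparisons between algebraic and analytic geometry \cite{se}. In particular, the holomorphic solutions of a linear system with polynomial coefficients are locally generated by its polynomial solutions. We also need the following four results.

\smallskip
\noindent(a) \emph{Hermann's bound} \cite{he}. The polynomial solutions of a homogeneous linear system over a polynomial ring are generated by solutions whose degrees are bounded in terms of the number of variables, the size of the system and the degrees of its coefficients.

\smallskip
\noindent(b) \emph{Privileged neighborhoods} \cite[\S7]{do}. Let $\dots\to\OO^b\xrightarrow{\beta}\OO^a\xrightarrow{\alpha}\OO^r$ be a finite free resolution of a coherent sheaf near $0\in\C^N$. Then $0$ has a compact convex neighborhood $\Lambda$ over which the resolution splits, in the following sense. Let $\mathcal B$ be the Banach space of functions continuous on $\Lambda$ and holomorphic inside. There are bounded linear maps $h_0:\mathcal B^r\to\mathcal B^a$ and $h_1:\mathcal B^a\to\mathcal B^b$ with $h_0\alpha+\beta h_1=1$.

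\smallskip
\noindent(c) \emph{$L^2$ estimates} \cite{d1}. Let $k$ be large and $q\ge1$, and consider $(0,q)$-forms with values in $L^k\otimes E$. On $X$ they satisfy $\|v\|^2\le C(\|\db v\|^2+\|\db^*v\|^2)$. On any Stein open subset of $X$, the minimal solution of $\db v=g$, for a $\db$-closed $(0,q)$-form $g$ in $L^2$, satisfies $\|v\|\le C\|g\|$.

\smallskip
\noindent(d) \emph{Semialgebraic functions} \cite{bcr}. A supremum or infimum over a semialgebraic family is a semialgebraic function of the parameters. A bounded semialgebraic function of $t>0$ either vanishes for all small $t$ or is asymptotic, as $t\to0$, to $ct^a$ with $c\neq0$ and $a\ge0$ rational.

\subsection{An outline of the proof}

The differences of local extensions of $s$ form a \v Cech cocycle with values in $\J\otimes L^k\otimes E$. We have to write it as a coboundary with uniform bounds. The rescaled ideals degenerate as $k\to\infty$, but they remain generated in bounded degree. This is enough for division with a uniform bound, by generators normalized at a given point $x$.

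At $d_k$-distance $\rho$ from $x$ these generators are still good up to a power of $\rho$. That loss is harmless for a cocycle which decays exponentially away from $x$. Finally, an arbitrary cocycle is split into such decaying cocycles by means of the same result in one degree higher. The proof is thus a descending induction on the degree, over all modules of bounded complexity at once.

\section{Division with uniform bounds}

Let $M$ be a graded submodule of $\Sm^r$, where the standard basis has degree zero. We denote by $\widetilde M$ the subsheaf of $\OO^r_{\C^N}$ generated by the vectors $P(1,z)$, $P\in M$. Let $|P|_1$ be the sum of the moduli of the coefficients of $P$.

We say that $M_\nu\to M$ if $(M_\nu)_m\to M_m$ in the Grassmannian, for each $m$. By a diagonal argument, every sequence of graded submodules has a subsequence converging to a graded submodule.

\begin{lem}\label{lem:div}
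Given $r$ and $D$, there are constants $m,\rho,C$ with the following property. For every graded $M\subset\Sm^r$ generated in degrees at most $D$ there is a linear operator $Q$, taking bounded sections $f$ of $\widetilde M$ over $\B_\rho$ to holomorphic maps $Qf:\B_{1/\rho}\to M_m$, such that
\[
(Qf(z))(1,z)=f(z),\qquad |Qf(z)|_1\le C\sup_{\B_\rho}|f| .
\]
\end{lem}

\begin{proof}
The conclusion persists when $m,\rho,C$ are increased, since we may multiply by $Z_0$. So if the lemma is false, there are modules $M_\nu$ for which it fails with $m=\rho=C=\nu$. We may assume that $M_\nu\to M$. Take a finite graded free resolution
\[
\dots\to F_2\xrightarrow{\beta}F_1\xrightarrow{\alpha}\Sm^r
\]
in which $\alpha$ has image $M$.

Approximate the columns of $\alpha$ by elements of $M_\nu$ of the same degrees. This gives maps $\alpha_\nu:F_1\to M_\nu$ converging to $\alpha$. In any fixed degree $j$ and for large $\nu$, the map $\alpha_\nu$ is onto $(M_\nu)_j$, because $\alpha$ is onto $M_j$ and $\dim (M_\nu)_j=\dim M_j$. There are two consequences. Taking $j\le D$, we see that $\alpha_\nu$ has image $M_\nu$. Moreover, $\ker\alpha_\nu\to\ker\alpha$ in each degree, so there are maps $\beta_\nu\to\beta$ with $\alpha_\nu\beta_\nu=0$.

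Now set $Z_0=1$ and choose $\Lambda,h_0,h_1$ as in (b). For large $\nu$ the operator $U_\nu=h_0\alpha_\nu+\beta_\nu h_1$ on $\mathcal B^a$ satisfies $\|U_\nu-1\|\le1/2$. It preserves the closed subspace $\ker\alpha_\nu$, and so does $U_\nu^{-1}=\sum_j(1-U_\nu)^j$. Hence, for $g\in\mathcal B^a$,
\[
g-U_\nu^{-1}h_0\alpha_\nu g=U_\nu^{-1}\beta_\nu h_1g\in\ker\alpha_\nu .
\]
By theorem B, a section $f$ of $\widetilde M_\nu$ over a ball containing $\Lambda$ has the form $\alpha_\nu g$. Therefore $f=\alpha_\nu(U_\nu^{-1}h_0f)$ on $\Lambda$.

Multiply the columns of $\alpha_\nu$ by powers of $Z_0$ to give them a common degree $m$. Their combination with the coefficients $U_\nu^{-1}h_0f$ defines $Qf$. The resulting $m,\rho,C$ are independent of $\nu$, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:limit}
Suppose that $M_\nu\to M$, where the $M_\nu$ are generated in bounded degrees.
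\begin{enumerate}
\item[(i)] A locally uniform limit of sections of $\widetilde M_\nu$ is a section of $\widetilde M$.
\item[(ii)] A section of $\widetilde M$ over a ball, or over $\C^N$, is a locally uniform limit of sections of $\widetilde M_\nu$.
\item[(iii)] If $r=1$, each point of the zero set of $\widetilde M$ is a limit of points of the zero sets of $\widetilde M_\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) is local. After an affine change of variables we may apply lemma \ref{lem:div} to the given sections $f_\nu$. A subsequence of $Qf_\nu$ converges to a holomorphic map with values in $M_m$, which proves (i).

For (ii), write the section as $\sum g_iP_i(1,z)$ with $P_i\in M$, and approximate the $P_i$. If (iii) failed at some point, then along a subsequence the function $1$ would be a section of $\widetilde M_\nu$ on a fixed ball about that point. This contradicts (i).
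\end{proof}

\subsection{Scaling limits}\label{sec:limits}

Unitary homogeneous coordinates are \emph{adapted} to $x\in X$ if $x=[1:0:\dots:0]$ and $T_xX$ is spanned by the first $n$ coordinate axes. For $0<t\le1$ the \emph{rescaled coordinates} are $z_i=Z_i/(tZ_0)$. In these coordinates a module $M$ becomes
\[
M^{x,t}=\{P(Z_0,tZ_1,\dots,tZ_N):P\in M\},
\]
which is generated in the same degrees as $M$. We write $Y^{x,t}\subset\PP^N$ for the corresponding image of $Y$.

On any fixed ball the rescaled $X$ is, for small $t$, a graph over $\C^n$, and the graph tends to $\C^n$ as $t\to0$. We regard a function on $X$ near $x$ as a function of $z_1,\dots,z_n$, and hence as a function on a ball in $\C^N$. In this way a holomorphic function on $X\cap\B_{2\rho}$ extends to $\B_\rho$ with the same bound.

Let $J\supset I_X$ be a graded ideal defining $Y$, and let $x_\nu\in X$ and $t_\nu\to0$. Pass to a subsequence for which the adapted coordinates converge and $J^{x_\nu,t_\nu}\to J_0$. By corollary \ref{cor:limit}, the sheaf $\widetilde J_0$ contains $z_{n+1},\dots,z_N$. Hence $J_0$ defines a subscheme $Y_0$ of $\C^n$, possibly empty. This is the definition of a scaling limit.

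By the same corollary, the sections of the ideal sheaf of $Y_0$ over a ball are exactly the locally uniform limits of sections of $\J$, read in rescaled coordinates. So up to an affine isomorphism, $Y_0$ is independent of the embedding and of the coordinates. Moving the points $x_\nu$ by $O(t_\nu)$ only moves the origin of $\C^n$.

\subsection{Division on $X$}

We say that a graded module $M\subset\Sm^r$ has \emph{type} $(r,D)$ if it contains $I_X\Sm^r$ and is generated in degrees at most $D$. It generates a subsheaf $\M$ of $\OO_X^r$, and for each $m$ there is an evaluation map
\[
\ev:M_m\otimes A^{-m}\to\M .
\]
Let $\ch(x,y)$ be the chordal distance in $\PP^N$. For $P\in\Sm^r_m$ put
\[
\|P\|_{x,t}=\sup_{y\in\PP^N}|P(y)|\,\big(1+\ch(x,y)/t\big)^{-m}.
\]
In adapted coordinates $\|P\|_{x,t}\asymp|P(Z_0,tZ_1,\dots,tZ_N)|_1$, uniformly in $x$ and $t$. For $t=k^{-1/2}$ and $x,y\in X$, the definition and the triangle inequality give
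\begin{equation}\label{compare}
|P(y)|\le C(1+d_k(x,y))^m\|P\|_{x,t},\qquad
\|P\|_{x,t}\le C(1+d_k(x,y))^m\|P\|_{y,t}.
\end{equation}

\begin{lem}\label{lem:divX}
Given $r,D,E$ and $0<\sigma\le1$, there are $m$ and $\sigma'\in(0,\sigma)$ such that the following holds for large $k$, with $t=k^{-1/2}$. For $M$ of type $(r,D)$ and $y\in X$, each $L^2$ section $f$ of $\M\otimes L^k\otimes E$ over $B_k(y,\sigma)$ can be written as $f=\ev(a)$ on $B_k(y,\sigma')$. Here $a$ is a holomorphic section of $M_m\otimes A^{-m}\otimes L^k\otimes E$ which depends linearly on $f$, and
\[
\sup\|a\|_{y,t}\le C\|f\|_{L^2}.
\]
The constants are independent of $M$.
\end{lem}

\begin{proof}
Let $m,\rho$ be as in lemma \ref{lem:div}. Rescale at $y$ with the parameter $ct$, where $c$ is so small that $X\cap\B_{2\rho}$ lies in $B_k(y,\sigma/2)$. Trivialize $L^k\otimes E$ and $A$ by frames of norm $\asymp1$. Then $f$ extends to $\B_\rho$, with supremum at most $C\|f\|_{L^2}$. The extension is a section of $\widetilde{M^{y,ct}}$ because $M\supset I_X\Sm^r$. Apply lemma \ref{lem:div} and restrict to $X$. The norms $\|\cdot\|_{y,ct}$ and $\|\cdot\|_{y,t}$ are uniformly equivalent.
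\end{proof}

\section{Cohomology with uniform bounds}

For $l\ge1$ put $\sigma_l=4^{-l}$. Choose a maximal $\sigma_l$-separated set $\{x_j\}$ for $d_k$, and let $\mathcal U_l$ be the covering by the balls $U_j=B_k(x_j,2\sigma_l)$. For large $k$ the intersections $U_I$ of these balls are Stein, and the multiplicity of $\mathcal U_l$ is at most a number $\mu$ depending only on $n$. Moreover,
\begin{equation}\label{sum}
\sum_j e^{-\epsilon d_k(x_j,y)}\le C_{\epsilon,l}.
\end{equation}

To each ball of $\mathcal U_{l+1}$ assign a ball of $\mathcal U_l$ whose center is within $\sigma_l$ of its own. The smaller ball then has distance at least $\sigma_l/2$ from the complement of the larger one. Composing these assignments gives restriction maps from $\mathcal U_l$ to $\mathcal U_{l'}$ for all $l'\ge l$. We omit them from the notation.

Let $C^q_l$ be the space of alternating \v Cech cochains on $\mathcal U_l$ with $L^2$ components, let $\delta$ be the coboundary, and let $Z^q_l$ be the space of cocycles. The size of a cochain $c$ near $y$ is
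\[
|c|(y)=\max\{\|c_I\|_{L^2(U_I)}: d_k(y,U_I)\le1\}.
\]
A linear operator $H$ is called \emph{local} if
\[
|Hc|(y)\le C\sup_{x\in X}e^{-\epsilon d_k(x,y)}|c|(x).
\]
Restrictions and $\delta$ are local, and so are compositions of local operators. A local operator preserves exponential decay away from a point, possibly with a smaller rate.

\begin{prop}\label{prop:H}
Let $q\ge1$ and $r,D,l,E$ be given. There is an $l'\ge l$ such that for all large $k$ and all $M$ of type $(r,D)$ there is a local operator
\[
H:Z^q_l(\M\otimes L^k\otimes E)\to C^{q-1}_{l'}(\M\otimes L^k\otimes E),\qquad \delta Hc=c .
\]
The constants and the lower bound on $k$ are independent of $M$.
\end{prop}

\subsection{The free case}

We first prove the proposition for $\M=\OO_X^r$, with $l'=l$. We may assume that $r=1$.

Take a partition of unity $\chi_j$ subordinate to $\mathcal U_l$ with $|d\chi_j|\le C$, and put $(\Pi c)_I=\sum_j\chi_jc_{jI}$. Given $c\in Z_l^q$, define $u_1=\Pi c$ and $u_{i+1}=\Pi\db u_i$ for $i<q$. Then
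\[
\delta u_1=c,\qquad \delta u_{i+1}=\db u_i ,
\]
and $g=\db u_q$ is a global $\db$-closed $(0,q)$-form. All these forms arise from $c$ by multiplication with the $\chi_j$ and $\db\chi_j$. So they depend locally on $c$.

Let $\mathcal D=\db+\db^*$ and $v=(\mathcal D^2)^{-1}g$, which exists by (c). Then $\db\db^*v=g$. We use the usual Agmon argument. For $w=e^{-2\epsilon d_k(y,\cdot)}$ one has
\[
\|\mathcal D(wv)\|^2=\operatorname{Re}(wg,wv)+\|[\mathcal D,w]v\|^2,
\qquad \|[\mathcal D,w]v\|\le C\epsilon\|wv\| .
\]
Also $\|wv\|\le C\|\mathcal D(wv)\|$ by (c). For small $\epsilon$ it follows that $\|w\db^*v\|\le C\|wg\|$. By \eqref{sum}, the right hand side is at most $C\sup_xe^{-\epsilon d_k(x,y)}|c|(x)$. Thus $\db^*v$ depends locally on $c$.

The cochain $u'_q=u_q-\db^*v$ is $\db$-closed and $\delta u'_q=\delta u_q$. Suppose that $i\ge2$ and that $u'_i$ is $\db$-closed with $\delta u'_i=\delta u_i$. Let $v_i$ be the minimal solution of $\db v_i=u'_i$ on each $U_I$, and put $u'_{i-1}=u_{i-1}-\delta v_i$. This cochain is $\db$-closed and $\delta u'_{i-1}=\delta u_{i-1}$. By (c), each step is local. We take $Hc=u'_1$.

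\subsection{The general case}

The proposition is trivial for $q\ge\mu$, since then $C^q_l=0$. Assume that it holds in degree $q+1$ for all $r,D,l,E$. We prove it in degree $q$, starting with the cocycles that are concentrated near one point.

\begin{lem}\label{lem:T}
Given $r,D,l,E$ and $\epsilon>0$, there are $l'$ and $\epsilon'>0$ with the following property. For large $k$, for $M$ of type $(r,D)$ and for $x\in X$, there is a linear operator
\[
T_x:Z^q_l(\M\otimes L^k\otimes E)\to C_{l'}^{q-1}(\M\otimes L^k\otimes E),\qquad\delta T_xc=c,
\]
such that $|c|\le e^{-\epsilon d_k(x,\cdot)}$ implies $|T_xc|\le Ce^{-\epsilon'd_k(x,\cdot)}$. The constants are independent of $M$.
\end{lem}

\begin{proof}
Take $m$ and $\sigma'$ from lemma \ref{lem:divX} with $\sigma=\sigma_l/2$. Choose $l_1>l$ with $4\sigma_{l_1}\le\sigma'$. In each nonempty intersection $U_I$ of $\mathcal U_{l_1}$ pick a point $y_I$. Then $U_I\subset B_k(y_I,\sigma')$, and the corresponding component of $c$ is defined on $B_k(y_I,\sigma)$. Lemma \ref{lem:divX} therefore gives a cochain
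\[
a\in C^q_{l_1}(M_m\otimes A^{-m}\otimes L^k\otimes E),\qquad \ev(a)=c,
\]
which is linear in $c$ and satisfies $\sup\|a_I\|_{y_I,t}\le C|c|(y_I)$.

Choose a basis $P_1,\dots,P_b$ of $M_m$ in which $\|\cdot\|_{x,t}$ is equivalent to the Euclidean norm, with constants depending only on $b$. Identify $M_m$ with $\C^b$ by this basis. The second inequality in \eqref{compare} gives
\[
|a|(y)\le C(1+d_k(x,y))^me^{-\epsilon d_k(x,y)}\le Ce^{-\epsilon d_k(x,y)/2}.
\]

The kernel of $\ev$ is $\mathcal K\otimes A^{-m}$, where $\mathcal K\subset\OO_X^b$ is generated by
\[
K=\Big\{(g_1,\dots,g_b)\in\Sm^b:\ \sum g_iP_i\in I_X\Sm^r\Big\}.
\]
The module $K$ depends on $M$, $x$ and $k$. But $b\le r\dim\Sm_m$, and by (a) the module has type $(b,D_1)$ for a $D_1$ that depends on none of them. Since $\ev(\delta a)=\delta c=0$, the cocycle $\delta a$ takes its values in $\mathcal K\otimes A^{-m}\otimes L^k\otimes E$.

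Let $H_K$ be the operator provided for this sheaf by the induction hypothesis. Then $a'=a-H_K\delta a$ is a $q$-cocycle with values in the free sheaf, and $\ev(a')=c$. Let $H_0$ be the operator of the free case, and put
\[
T_xc=\ev(H_0a').
\]
Clearly $\delta T_xc=c$. As $H_K$ and $H_0$ are local, $H_0a'$ decays exponentially away from $x$. By the first inequality in \eqref{compare}, the map $\ev$ costs only a factor $C(1+d_k(x,\cdot))^m$.
\end{proof}

Now let $c\in Z^q_l(\M\otimes L^k\otimes E)$ be arbitrary. Order the centers $x_j$ and write $c=\sum_jc^j$, where $c^j$ consists of the components whose smallest index is $j$. Then $|c^j|\le|c|(x_j)$, and $|c^j|$ vanishes outside $B_k(x_j,2)$. Let $H'$ be the operator for $M$ in degree $q+1$ and put
\[
\tilde c^{\,j}=c^j-H'\delta c^j .
\]
These are cocycles, with $|\tilde c^{\,j}|\le C|c|(x_j)e^{-\epsilon d_k(x_j,\cdot)}$. Since $H'$ is linear and $\delta c=0$, their sum is $c$. Define $Hc=\sum_jT_{x_j}\tilde c^{\,j}$. Then $\delta Hc=c$ and
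\[
|Hc|(y)\le C\sum_je^{-\epsilon'd_k(x_j,y)}|c|(x_j).
\]
By \eqref{sum} the operator $H$ is local, with rate $\epsilon'/2$. This completes the induction and proves proposition \ref{prop:H}.

\subsection{End of the proof of theorem \ref{thm:ext}}

The equations of $Y$, together with $I_X$, generate an ideal of type $(1,D')$, where $D'$ depends only on $D$ and $X$. Use the covering $\mathcal U_1$, whose balls have radius $1/2$. Let $f_j$ be the extension of $s$ to $U_j$ of least $L^2$ norm. It depends linearly on $s$. Since $U_j\subset B_k(x,1)$ for every $x\in U_j$,
\begin{equation}\label{fj}
\|f_j\|_{L^2}\le C\inf_{U_j}[s]_k\le C\int_{U_j}[s]_k\,dV_k .
\end{equation}

The cocycle $\delta f$ has values in $\J\otimes L^k\otimes E$. So $u=f-H\delta f$ is a global holomorphic section that extends $s$. The submean inequality and the locality of $H$ give
\[
|u(y)|\le C\sum_je^{-\epsilon d_k(x_j,y)}\|f_j\|_{L^2},
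\]
and \eqref{pointwise} follows from \eqref{fj}. The $L^p$ estimates follow from Schur's test, since $\int e^{-\epsilon d_k(x,y)}dV_k(x)\le C$. \qed

\smallskip
One special case will be used below. Take $Y$ to be a point $x$ and $E=A^{-m}$. We obtain a \emph{peak section} $v\in H^0(X,L^k\otimes A^{-m})$ with
\begin{equation}\label{peak}
|v(x)|=1,\qquad |v|\le Ce^{-\epsilon d_k(x,\cdot)},\qquad |v|\ge1/2\ \text{ on }B_k(x,c).
\end{equation}
The last property follows from the first two by the Cauchy estimates.

\part{The order of growth and examples}

\section{Functions that are small on a variety}

In this section and the next, $Y$ is reduced. Our first aim is to show that a holomorphic function which is small on a rescaled copy of $Y$ is a combination of equally small polynomials of bounded degree. The difficulty is that different sheets of the rescaled varieties may merge in the limit. The next lemma separates them again. It is an archimedean analogue of the reduced fiber theorem \cite{blr}.

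Write $z=(z',z'')\in\C^d\times\C^{N-d}$. Let $V_\nu\subset\C^N$ be irreducible algebraic varieties of dimension $d$ on which $|z''|\le C(1+|z'|)$. Assume that the finite maps $V_\nu\to\C^d$ all have the same degree $\gamma$. For a polynomial $P$ of degree at most $m$ put
\[
\|P\|_{\nu}=\sup_{V_\nu}|P|\,(1+|z'|)^{-m},\qquad
\chi_P(z',T)=\prod_y(T-P(y))=T^\gamma+\sum_{j=1}^\gamma c_j(z')T^{\gamma-j}.
\]
The product is over the fiber of $V_\nu$ above $z'$, with multiplicities. Similarly, $\tr P$ is the sum over the fiber. By Liouville's theorem $c_j$ is a polynomial of degree at most $jm$. Comparing roots and coefficients gives
\begin{equation}\label{roots}
\|P\|_\nu\asymp\max_j|c_j|_1^{1/j},
\end{equation}
with constants depending only on $m,d,\gamma$. A sequence $P_\nu$ is called \emph{bounded} if the degrees and the numbers $\|P_\nu\|_\nu$ are bounded.

\begin{lem}\label{lem:sep}
After passing to a subsequence, there is a bounded sequence $\theta_\nu$ such that the discriminants $\Delta_\nu(z')$ of $\chi_{\theta_\nu}$ converge to a nonzero polynomial.
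\end{lem}

\begin{proof}
Consider a subsequence, and a bounded sequence $\theta_\nu$ along it, for which $\chi_{\theta_\nu}$ has a limit $\chi$. Let $\beta\le\gamma$ be the number of distinct roots of $\chi(z',\cdot)$ for generic $z'$. At no point $z'$ are there more than $\beta$ roots. Choose the subsequence and $\theta_\nu$ so that $\beta$ is as large as possible. We must show that $\beta=\gamma$. Let $m_1$ bound the degrees of the $\theta_\nu$.

Fix $m$. We claim that for large $\nu$ the map
\[
P\mapsto\big(\tr(P\theta_\nu^j)\big)_{0\le j<\beta}
\]
is injective on the restrictions to $V_\nu$ of the polynomials of degree at most $m$. Otherwise, along a subsequence, there are $P_\nu$ in the kernel with $\|P_\nu\|_\nu=1$, and we may assume that $\chi_{P_\nu}$ converges.

Fix a point $z'$ where $\chi$ has $\beta$ distinct roots. Along a further subsequence, the values of $\theta_\nu$ and $P_\nu$ at the $\gamma$ points of the fiber converge, say to $\theta^{(i)}$ and $P^{(i)}$. For every $\lambda\in\C$ the sequence $\theta_\nu+\lambda P_\nu$ is bounded. By the maximality of $\beta$, the numbers $\theta^{(i)}+\lambda P^{(i)}$ take at most $\beta$ values. Hence $\theta^{(i)}=\theta^{(i')}$ implies $P^{(i)}=P^{(i')}$.

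The equations $\sum_iP^{(i)}(\theta^{(i)})^j=0$, $0\le j<\beta$, now form a Vandermonde system, so every $P^{(i)}$ vanishes. As $z'$ was generic, $\chi_{P_\nu}\to T^\gamma$. This contradicts \eqref{roots} and proves the claim.

The traces above are polynomials in $z'$ of degree at most $m+\beta m_1$. On the other hand, a generic linear form $\ell$ separates the points of a generic fiber of $V_\nu$. So $1,\ell,\dots,\ell^{\gamma-1}$ are linearly independent over $\C[z']$ on $V_\nu$. The claim therefore gives
\[
\gamma\binom{m-\gamma+d}{d}\le\beta\binom{m+\beta m_1+d}{d}
\]
for $m\ge\gamma$. Letting $m\to\infty$ we get $\beta=\gamma$.
\end{proof}

\begin{prop}\label{prop:small}
Let $Y_\nu$ be images of $Y$ under automorphisms of $\PP^N$. Let $f_\nu$ be uniformly bounded holomorphic functions on a fixed neighborhood of $o=[1:0:\dots:0]$, and suppose that $|f_\nu|\le\eta_\nu$ on $Y_\nu$, where $\eta_\nu>0$. After passing to a subsequence, there are integers $m,b$ and a fixed neighborhood of $o$ on which
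\[
f_\nu=\sum_{j=1}^b a_{j,\nu}\,P_{j,\nu}/Z_0^m .
\]
Here the $a_{j,\nu}$ are uniformly bounded holomorphic functions, and $P_{j,\nu}\in\Sm_m$ satisfy
\[
|P_{j,\nu}|_1\le C,\qquad \sup_{y\in Y_\nu}|P_{j,\nu}(y)|\le C\eta_\nu .
\]
\end{prop}

\begin{proof}
Let $V^i_\nu$ be the image of the $i$-th irreducible component of $Y$, of dimension $d_i$ and degree $\gamma_i$. We may assume that the homogeneous ideals of the $V_\nu^i$ converge. The limit has the same Hilbert function. So its zero set $V^i$ has dimension $d_i$, and it contains all limit points of the $V^i_\nu$.

The statement is unaffected by a fixed linear change of coordinates preserving $o$. We may therefore assume that $V^i$ misses $\{Z_0=\dots=Z_{d_i}=0\}$ for each $i$. For large $\nu$ the affine part of $V^i_\nu$ is then dense in $V^i_\nu$ and is of the kind considered in lemma \ref{lem:sep}. Choose $\theta^i_\nu$ and $\Delta^i_\nu$ by that lemma.

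Fix $i$ and drop it from the notation. The fiber of $V$ over $z'=0$ is finite. So there are small balls $B'\subset\C^d$ and $B''\subset\C^{N-d}$ about the origin such that $V_\nu$ misses $B'\times\partial B''$ for large $\nu$. For $z'\in B'$ with $\Delta_\nu(z')\ne0$, define $g_{l,\nu}(z')$ by the Lagrange formula
\[
\eta_\nu\sum_{l<\gamma}g_{l,\nu}(z')T^l=\sum_y f_\nu(y)\,\Delta_\nu(z')\prod_{y'\ne y}\frac{T-\theta_\nu(y')}{\theta_\nu(y)-\theta_\nu(y')} .
\]
Here $y$ runs over the points of the fiber that lie in $B'\times B''$, and $y'$ runs over the whole fiber. The discriminant clears the denominators. Hence the $g_{l,\nu}$ are uniformly bounded, and they extend holomorphically to $B'$. Substituting $T=\theta_\nu(y)$ and using continuity, we get
\begin{equation}\label{lagrange}
\Delta_\nu f_\nu=\eta_\nu\sum_{l<\gamma}g_{l,\nu}\theta_\nu^l\qquad\text{on }V_\nu\cap(B'\times B'').
\end{equation}

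Now consider the $\C[z]$-module of all polynomial vectors $(P,(G^i_l))$ such that
\begin{equation}\label{module}
\Delta^i_\nu P=\eta_\nu\sum_{l<\gamma_i}G^i_l(\theta^i_\nu)^l\qquad\text{on }V^i_\nu,\ \text{ for every }i .
\end{equation}
The ideals of the $V^i_\nu$ are generated in bounded degrees. By (a), so is this module. By \eqref{lagrange}, the uniformly bounded vector $(f_\nu,(g^i_{l,\nu}))$ is a section, near $o$, of the analytic sheaf that the module generates.

Homogenize the generators and apply lemma \ref{lem:div}, after a fixed dilation. It follows that near $o$ the vector $(f_\nu,(g^i_{l,\nu}))$ is a combination, with uniformly bounded holomorphic coefficients, of boundedly many solutions $(P,(G^i_l))$ of \eqref{module}. These solutions have bounded degrees and bounded coefficients.

For such a solution, \eqref{module} gives $\|\Delta^i_\nu P\|_\nu\le C\eta_\nu$ on $V^i_\nu$. If the coefficients of $\chi_P$ are $c_j$, then those of $\chi_{\Delta^i_\nu P}$ are $(\Delta^i_\nu)^jc_j$. Since $\Delta^i_\nu$ has a nonzero limit and all degrees are bounded, $|c_j|_1\le C|(\Delta_\nu^i)^jc_j|_1$. By \eqref{roots}, $\|P\|_\nu\le C\eta_\nu$ on each $V^i_\nu$. The homogenizations of the polynomials $P$ are the required $P_{j,\nu}$.
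\end{proof}

\section{The order of growth: proof of theorem \ref{thm:main}}

Let $J$ be the homogeneous ideal of $Y$, generated in degrees at most $D$. Let $\rho$ be the constant of lemma \ref{lem:div} for $r=1$ and this $D$. Replace $Qg$ in that lemma by a Taylor polynomial. We see that for each $m\ge1$ there is an integer $m'$, independent of $x$ and $t$, with the following property.

\begin{quote}
($*$) If $g$ is a section of $\widetilde{J^{x,t}}$ over $\B_\rho$ with $|g|\le2$, then there is a $G\in(J^{x,t})_{m'}$ with $|g-G(1,z)|\le1/(2m)$ on $\B_{1/(2\rho)}$.
\end{quote}

Call $P\in\Sm_m$ \emph{admissible} at $(x,t)$ if
\[
\sup_{\B_\rho}|P(1,z)|\le1
\quad\text{and}\quad
\sup_{\B_{1/(2\rho)}}|P(1,z)-G(1,z)|\ge\frac1m\ \text{ for all }G\in(J^{x,t})_{m'} .
\]
Define
\[
\eta_m(t)=\min\Big\{1,\ \inf\sup_{y\in Y^{x,t}}|P(y)|\Big\},
\]
where the infimum is over all $x\in X$, all adapted coordinates and all admissible $P$. By (d), $\eta_m$ is a semialgebraic function of $t$. Its definition does not involve $L$.

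\subsection{The lower bound}

\begin{lem}\label{lem:lower}
For each $m$ there is a rational number $\tau_m\ge0$ such that $\eta_m(t)\asymp t^{2\tau_m}$ for small $t$, and $C_k\ge ck^{\tau_m}$ for large $k$.
\end{lem}

\begin{proof}
Let $v$ be the peak section \eqref{peak} at $x$. Put $t=\kappa k^{-1/2}$, with $\kappa$ so small that $|v|\ge1/2$ on the rescaled $X\cap\B_{2\rho}$. Let $P$ be admissible at $(x,t)$, with supremum $\eta$ on $Y^{x,t}$.

The polynomial $\hat P=P(Z_0,Z_1/t,\dots,Z_N/t)$ satisfies $|\hat P|\le C\eta(1+d_k(x,\cdot))^m$ on $Y$. Hence the section $\hat Pv$ of $L^k$ is bounded by $C\eta$ on $Y$. Its restriction to $Y$ has an extension $u$ with $\sup|u|\le CC_k\eta$. The function $f=u/(vZ_0^m)$, extended to $\B_\rho$, agrees with $P(1,z)$ on $Y^{x,t}$ and satisfies $|f|\le C'C_k\eta$.

If $C'C_k\eta<1/(2m)$, then ($*$) applies to $g=P(1,z)-f$. This contradicts the admissibility of $P$. Since also $C_k\ge1$, we conclude that
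\[
C_k\,\eta_m(\kappa k^{-1/2})\ge c>0
\]
for large $k$. In particular $\eta_m$ does not vanish for small $t$, and the lemma follows from (d).
\end{proof}

\subsection{The upper bound}

We will use the following observation twice.

\begin{lem}\label{lem:adm}
Suppose that $t_\nu\to0$ and $J^{x_\nu,t_\nu}\to J_0$. Let $P_\nu\to P$ be homogeneous polynomials of a fixed degree, and suppose that the germ of $P(1,z)$ at $0$ does not belong to $\widetilde J_0$. Then there is an $m$ such that
\[
\eta_m(t_\nu)\le C\sup_{y\in Y^{x_\nu,t_\nu}}|P_\nu(y)|
\]
for all large $\nu$.
\end{lem}

\begin{proof}
Consider the uniform distance on $\B_{1/(2\rho)}$ from $P_\nu(1,z)$ to the sections of $\widetilde{J^{x_\nu,t_\nu}}$. By corollary \ref{cor:limit}(i), it is bounded below by a positive constant for large $\nu$. So for a small $c>0$ and a large fixed $m$, the polynomials $cZ_0^{m-\deg P}P_\nu$ are admissible at $(x_\nu,t_\nu)$.
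\end{proof}

Let $k=k_\nu$ be any sequence tending to infinity, and put $t_\nu=k_\nu^{-1/2}$. Choose \emph{extremal} sections $s_\nu$. That is, $\sup_Y|s_\nu|=1/C_{k_\nu}$, and an extension $u_\nu$ of least sup norm has $\sup_X|u_\nu|=1$. By theorem \ref{thm:ext} there are points $x_\nu$ with
\begin{equation}\label{conc}
[s_\nu]_{k_\nu}(x_\nu)\ge c>0 .
\end{equation}

Rescale at $x_\nu$ with the parameter $t_\nu$. After passing to a subsequence we have $J^{x_\nu,t_\nu}\to J_0$, with scaling limit $Y_0$, and the functions $f_\nu=u_\nu/e^{k_\nu}$ converge locally uniformly to an entire function $F$ on $\C^n$.

The function $F$ is not a section of the ideal sheaf of $Y_0$. Indeed, if it were, corollary \ref{cor:limit}(ii) would give sections $g_\nu$ of $\J$ converging to $F$. The sections $u_\nu-g_\nu e^{k_\nu}$ would extend $s_\nu$ and tend to zero uniformly on $B_{k_\nu}(x_\nu,1)$, contrary to \eqref{conc}. After moving the points $x_\nu$ by $O(t_\nu)$ and passing to a subsequence again, we may thus assume that
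\begin{equation}\label{germ}
\text{the germ of $F$ at $0$ does not belong to $\widetilde J_0$.}
\end{equation}

Near the origin the $f_\nu$ are uniformly bounded, and $|f_\nu|\le C/C_{k_\nu}$ on $Y^{x_\nu,t_\nu}$. Apply proposition \ref{prop:small}, and pass to a subsequence along which the $a_{j,\nu}$ and $P_{j,\nu}$ converge. By \eqref{germ}, one of the sequences $P_{j,\nu}$ satisfies the hypothesis of lemma \ref{lem:adm}. Hence $\eta_m(t_\nu)\le C/C_{k_\nu}$ for some $m$. We have proved the following statement:

\begin{quote}
Every sequence $k_\nu\to\infty$ has a subsequence along which $C_{k_\nu}\le Ck_\nu^{\tau_m}$, for some $m$ and $C$.
\end{quote}

Suppose that $C_k/k^{\tau_m}$ were unbounded for every $m$. Then we could choose $k_\nu\to\infty$ with $C_{k_\nu}\ge\nu k_\nu^{\tau_m}$ for all $m\le\nu$, which contradicts the statement above. So $C_k\le Ck^{\tau_m}$ for some $m$. Together with lemma \ref{lem:lower} this gives
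\[
C_k\asymp k^\tau,\qquad \tau=\max_m\tau_m .
\]
The number $\tau$ is rational. It is independent of $L$ and its metric, because the functions $\eta_m$ are.

\subsection{When the exponent vanishes}

Suppose that $\tau>0$. Then $C_{k_\nu}\to\infty$ in the construction above. By corollary \ref{cor:limit}(iii), the limit $F$ vanishes at every point of $Y_0$. In view of \eqref{germ}, $Y_0$ is not reduced.

Conversely, suppose that some scaling limit, given by $J^{x_\nu,t_\nu}\to J_0$, is not reduced. After moving the $x_\nu$, we may assume that it is not reduced at the origin. Choose a polynomial on $\C^N$ that vanishes at every point of $Y_0$ and whose germ at $0$ is not in $\widetilde J_0$. Homogenize it and multiply by $Z_0$. The result $P$ vanishes on the whole zero set of $J_0$ in $\PP^N$, which contains all limit points of the $Y^{x_\nu,t_\nu}$. So the supremum of $|P|$ on $Y^{x_\nu,t_\nu}$ tends to zero. By lemma \ref{lem:adm}, $\eta_m(t_\nu)\to0$ for some $m$, and therefore $\tau\ge\tau_m>0$. This finishes the proof of theorem \ref{thm:main}. \qed

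\section{The Bergman function}

In this section $Y$ is again an arbitrary subspace. Let $B^Y_k=\sum|u_i|^2$, where $\{u_i\}$ is an orthonormal basis of $H^0(X,L^k\otimes\J)$ with respect to $dV_k$. Equivalently, $B_k^Y(y)$ is the supremum of $|u(y)|^2$ over the elements $u$ of norm at most one.

Let $Y_0$ be a scaling limit, taken at points $x_\nu$ with $t_\nu=k_\nu^{-1/2}$. In the rescaled coordinates $k_\nu\omega$ converges to a flat metric on $\C^n$, and $k_\nu\phi$ converges to its squared norm $|z|^2$. Let $\mathcal F(Y_0)$ be the space of entire sections of the ideal sheaf of $Y_0$ with $\int|F|^2e^{-|z|^2}<\infty$. Let $B^{Y_0}(z)$ be the supremum of $|F(z)|^2e^{-|z|^2}$ over its unit ball.

\begin{thm}\label{thm:bergman}
In the rescaled coordinates, $B^Y_{k_\nu}\to B^{Y_0}$ locally uniformly.
\end{thm}

\begin{proof}
It is enough to show that $B^Y_{k_\nu}(z_\nu)\to B^{Y_0}(z)$ whenever $z_\nu\to z$.

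The upper bound is obtained as in \cite{b1}. Take normalized sections that are extremal at $z_\nu$. Any subsequence has a locally uniform limit point, which belongs to the unit ball of $\mathcal F(Y_0)$ by corollary \ref{cor:limit}(i) and Fatou's lemma.

For the lower bound, take $F\in\mathcal F(Y_0)$ of norm one. As in \cite{ti}, cut $Fe^{k_\nu}$ off outside a ball of slowly growing radius and correct it by (c). This gives sections $u_\nu$ of $L^{k_\nu}$ that converge to $F$ locally uniformly and satisfy $\|u_\nu\|\to1$. Let $s_\nu$ be their restrictions to $Y$.

By corollary \ref{cor:limit}(ii), $[s_\nu]_{k_\nu}\to0$ uniformly on $B_{k_\nu}(x_\nu,R)$ for each $R$. Outside this ball, the submean inequality gives
\[
\limsup_\nu\int_{X\setminus B_{k_\nu}(x_\nu,R)}[s_\nu]^2_{k_\nu}\,dV_{k_\nu}\le C\int_{|z|>R-2}|F|^2e^{-|z|^2}.
\]
Hence $\|[s_\nu]_{k_\nu}\|_{L^2}\to0$. Theorem \ref{thm:ext} now provides extensions $u'_\nu$ of $s_\nu$ with $\|u'_\nu\|\to0$. The sections $u_\nu-u'_\nu$ lie in $H^0(X,L^{k_\nu}\otimes\J)$, their norms tend to one, and they converge to $F$. So $\liminf B^Y_{k_\nu}(z_\nu)\ge|F(z)|^2e^{-|z|^2}$.
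\end{proof}

\section{Examples}

\subsection{Normal crossings}

Suppose that $Y$ is locally a reduced union of coordinate subspaces, so that $\J$ is generated by squarefree monomials. After rescaling, each coordinate function has the form $z_i+c_{i,\nu}$ up to a constant factor. Along a subsequence it either converges or, after division by $c_{i,\nu}$, tends to $1$.

The limits of the monomials generate a radical ideal. This ideal is contained in the ideal of $Y_0$, and its zero set is the limit of the rescaled varieties. So $Y_0$ is reduced, and $C_k$ is bounded.

On the other hand, theorem \ref{thm:main} gives $\tau>0$ as soon as one tangent cone is not reduced. This happens for normal singularities too, for example for $w^2=z_1^3+z_2^3$.

\subsection{Double points of curves}

Let $Y$ be a curve in a surface, with a single singular point $x$ of the form $w^2=z^\ell$, where $\ell\ge2$. We show that
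\[
C_k\asymp k^{(\ell-2)/4}.
\]
Thus $\tau$ need not be an integer, and it can be arbitrarily large. Put $t=k^{-1/2}$.

For the lower bound, choose $m$ and $W\in\Sm_m$ such that $W/Z_0^m$ agrees with $w$ to order $\ell$ at $x$. Then $|W|\le C\ch(x,\cdot)^{\ell/2}$ on $Y$. With the peak section \eqref{peak}, the section $Wv$ is bounded by $Ct^{\ell/2}$ on $Y$. The ideal of $Y$ is contained in the square of the maximal ideal at $x$. So every extension of $Wv|_Y$ has the same first derivative at $x$ as $Wv$. By the Cauchy estimates its supremum is at least $ct$. Hence $C_k\ge ct^{1-\ell/2}$.

For the upper bound it suffices, by theorem \ref{thm:ext}, to extend locally. Away from $x$ the curve is a graph and there is no loss. So let $(z_0,w_0)\in Y$ be near $x$, and let $c_1$ be any fixed constant. We must extend to the ball of radius $c_1t$ about $(z_0,w_0)$ a function $f$ which is bounded by one on the part of $Y$ in a concentric ball of radius $c_2t$. The constant $c_2$ is at our disposal.

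If $|w_0|>Kt$, with $K$ large, only one sheet of $Y$ meets the smaller ball. This sheet is a graph with bounded slope, and $f$ extends as a function of $z$.

If $|w_0|\le Kt$, choose $c_2$ so large that both sheets over the disc $|z-z_0|\le3c_1t$ lie in the larger ball. On them $f=a(z)+b(z)w$, with $|a|\le1$ and $|b|\le|z|^{-\ell/2}$. On one of the circles about $z_0$ of radius $c_1t$ or $3c_1t$ we have $|z|\ge c_1t$. The maximum principle then gives $|b|\le Ct^{-\ell/2}$ for $|z-z_0|\le c_1t$. Since $|w|\le Ct$ on the smaller ball, the extension $a+bw$ is bounded there by $Ct^{1-\ell/2}$, as required.

\end{document}
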